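# Diffusion of Brownian particles in confining potentials: a sharp surface-to-volume bound valid at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean square displacement of Brownian particles in equilibrium is analyzed for an arbitrary confining potential, soft or hard. We prove that, in any direction and at any time, it is at least as large as in a slit pore whose width is fixed by the mean absolute force on the particle. For hard walls this width is the mean chord length of the pore space. The bound is attained for every width and every time. In one dimension it turns the short-time formula of Mitra et al. into an inequality valid for all times and all potentials. For three-dimensional pores we obtain $D(t)/D_0\ge 1-\frac13(S/V)\sqrt{D_0t}$ at all times, with a constant within 7% of the best possible. Finally, the exact short-time coefficient is derived from the Smoluchowski equation for thin wall potentials and for all pore spaces of finite surface area.

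## I. Introduction

A Brownian particle in a bulk fluid has a mean square displacement (MSD) that grows in proportion to time. In a porous solid, a biological cell or an optical trap it grows more slowly, and the deficit carries information about the confinement. Pulsed field gradient NMR measures this deficit without disturbing the sample [1]. With narrow and weak gradient pulses along a unit vector $\mathbf e$, it yields the MSD of the coordinate $x=\mathbf e\cdot\mathbf r$. The results are expressed through the effective diffusivities

$$
D_{\mathbf e}(t)=\frac{\langle[x(t)-x(0)]^2\rangle}{2t},\qquad D(t)=\frac{\langle|\mathbf r(t)-\mathbf r(0)|^2\rangle}{2dt},\tag{1}
$$

where $d$ is the dimension. Thus $D$ is the average of $D_{\mathbf e}$ over directions.

The best known link between $D(t)$ and structure is due to Mitra et al. [2,3]. For smooth reflecting walls of area $S$ enclosing a pore volume $V$,

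$$
\frac{D(t)}{D_0}=1-\frac{4}{3d}\,\frac SV\sqrt{\frac{D_0t}{\pi}}+O(t),\tag{2}
$$

with $D_0$ the bulk diffusivity. This formula has been extended to include curvature and surface relaxation [3], oscillating gradients [4], and anisotropic pores with general gradient waveforms [5]. All these results are asymptotic. They apply once $\sqrt{D_0t}$ is below the smallest structural length, which is usually not known in advance.

Walls can also be described by a potential $U(\mathbf r)$ in the Smoluchowski equation [6,7]. Schneider, Valiullin and Fatkullin [8] treated a thin wall layer of thickness $a_0$ in this way. After truncating the evolution operator they obtained Eq. (2) for $d=3$ with $8/9$ in place of $4/9$, and they argued that $8/9$ is an upper bound on the coefficient. Their numerical solutions for a slit, and a phenomenological form of the propagator, supported Eq. (2).

Rigorous bounds are known for related quantities, such as trapping constants and permeabilities [9] and correlation times of trapped particles [10]. We know of no earlier bound on $D(t)$ in terms of $S/V$ that holds for all geometries and times.

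In this work we obtain such bounds. With $\rho\propto e^{-U/k_BT}$ the normalized equilibrium density, the relevant parameters are

$$
\sigma_{\mathbf e}=\int|\mathbf e\cdot\nabla\rho|\,d\mathbf r,\qquad \sigma=\int|\nabla\rho|\,d\mathbf r .\tag{3}
$$

For a smooth potential with force $\mathbf f=-\nabla U$, they equal $\langle|\mathbf e\cdot\mathbf f|\rangle/k_BT$ and $\langle|\mathbf f|\rangle/k_BT$. For hard walls, $\sigma=S/V$, and $2/\sigma_{\mathbf e}$ is the mean length of the pore chords parallel to $\mathbf e$. The main result is that $D_{\mathbf e}(t)$ is never below the diffusivity across a slit of width $2/\sigma_{\mathbf e}$ (Theorem 1). We then give a nearly optimal bound on $D(t)$ (Theorem 2) and prove the leading term of Eq. (2) for soft and for rough walls (Theorem 3).

## II. Theoretical analysis

The propagator obeys the Smoluchowski equation

$$
\partial_tW=D_0\nabla\cdot\big(\nabla W+W\nabla U/k_BT\big)\tag{4}
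$$

in $\mathbb R^d$, and the particles start in equilibrium. The potential may be infinite in the solid. We write $w=e^{-U/k_BT}$, $Z=\int w$, $\rho=w/Z$ and $\langle u\rangle=\int u\rho$. We assume only that $\rho$ has a finite second moment and that $\sigma<\infty$, with $\nabla\rho$ understood as a measure. In the derivations $D_0=1$. It is restored in the theorems.

**Exact relations.** Equation (4) is taken in its weak form. Let $\mathcal H$ be the closure of the smooth, compactly supported functions in the norm $\langle u^2+|\nabla u|^2\rangle^{1/2}$. Let $A\ge0$ be the self-adjoint operator defined on $L^2(\rho)$ by the form $\langle\nabla u\cdot\nabla v\rangle$. Averages then evolve with $e^{-tA}$. At Lipschitz hard walls this gives the usual reflecting condition.

The form is closable by the standard argument [11]. Along almost every line parallel to an axis, $\rho$ has bounded variation, so it is bounded away from zero near almost every point where it is positive. A cutoff at large distances shows that $1$ and $x$ belong to $\mathcal H$.

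Our basic object is $\phi(\mathbf r,t)=x-e^{-tA}x$, which is minus the mean displacement of a particle starting at $\mathbf r$. It vanishes at $t=0$ and satisfies

$$
\langle v\,\partial_t\phi\rangle=\langle\nabla v\cdot(\mathbf e-\nabla\phi)\rangle\qquad\text{for all }v\in\mathcal H .\tag{5}
$$

By stationarity, the MSD along $\mathbf e$ equals $2\langle x\phi\rangle$. Taking $v=x$ in Eq. (5) gives

$$
K_{\mathbf e}(t)\equiv t\,[1-D_{\mathbf e}(t)]=\int_0^t\langle\partial_x\phi\rangle\,d\tau .\tag{6}
$$

For smooth potentials this is the force autocorrelation formula of Refs. [6,8].

Let $\mu_{\mathbf e}(d\lambda)$ be $\lambda$ times the spectral measure of $A$ in the state $x$. Its total mass is $\langle|\nabla x|^2\rangle=1$, and

$$
\begin{gathered}
\langle\partial_x\phi\rangle=\int(1-e^{-\lambda t})\,d\mu_{\mathbf e}\ge0,\\
1-D_{\mathbf e}(t)=\int F(\lambda t)\,d\mu_{\mathbf e},\qquad F(u)=1-\frac{1-e^{-u}}{u}.
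\end{gathered}\tag{7}
$$

The Laplace transform $\delta_{\mathbf e}(s)=s\int_0^\infty e^{-st}\langle\partial_x\phi\rangle\,dt$ has a variational form of a familiar type [12]:

$$
\delta_{\mathbf e}(s)=\int\frac{\lambda\,d\mu_{\mathbf e}}{\lambda+s}=\sup_v\langle j[v]\rangle,\qquad j[v]=2\partial_xv-|\nabla v|^2-sv^2 .\tag{8}
$$

Indeed, the maximizer in $\mathcal H$ is $v=A(A+s)^{-1}x$. By density, the supremum may be restricted to smooth $v$ of compact support.

The potential enters our main bound through a single inequality. If $\xi$ is a bounded $C^1$ function with bounded derivative and $\xi(0)=0$, then

$$
\langle\xi'(v)\,\partial_xv\rangle\le\sigma_{\mathbf e}\sup|\xi|\qquad\text{for all }v\in\mathcal H .\tag{9}
$$

For smooth $v$ of compact support this is an integration by parts. The general case follows by approximation.

**Comparison with a slit.** The plan is to write $\partial_x\phi$ as the sum of a term controlled by Eq. (9), a total time derivative, and a remainder of known sign. This is a calibration argument, in the spirit of Ref. [13]. The auxiliary functions come from a one-dimensional model solution, an idea also used in gradient comparison theorems [14].

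Fix the observation time $t$ and a slit $|z|<h$ of any width $L=2h$. Let $\Phi(z,\tau)$ be the function $\phi$ of this slit:

$$
\Phi_\tau=\Phi_{zz},\qquad \Phi_z(\pm h,\tau)=1,\qquad \Phi(z,0)=0 .
$$

Subscripts $z$, $y$, $\tau$ denote derivatives. The function $\alpha=\Phi_z$ solves the heat equation with initial value $0$ and boundary value $1$. It is therefore the probability that a particle starting at $z$ has reached a wall by time $\tau$. In particular, $0<\alpha\le1$ for $\tau>0$, and $\alpha$ is even in $z$ and nondecreasing in $\tau$.

We extend these functions to the whole line by setting $\alpha=1$ for $|z|>h$ and $\Phi=\int_0^z\alpha\,dz'$. Then $\Phi$ is $C^1$ for $\tau>0$, and $\Phi(\cdot,\tau)$ is an odd increasing bijection of the line. Also $\Phi_\tau\ge0$ for $z\ge0$. For $0<\tau<t$ we introduce the time-reversed functions

$$
\Psi(z,\tau)=\Phi(z,t-\tau),\qquad\beta(z,\tau)=\alpha(z,t-\tau).
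$$

Using $y=\Phi(z,\tau)$ as a new variable, we define

$$
H(y,\tau)=\int_0^z\alpha\Psi\,dz',\qquad \xi(y,\tau)=\int_0^z(\alpha+\beta-2\alpha\beta)\,dz' .\tag{10}
$$

Since $dy=\alpha\,dz$,

$$
H_y=\Psi,\qquad H_{yy}=\frac\beta\alpha,\qquad \xi_y=1+\frac\beta\alpha-2\beta .\tag{11}
$$

We need three properties of these functions.

(i) The integrand of $\xi$ equals $\alpha(1-\beta)+\beta(1-\alpha)$. It is nonnegative and vanishes for $|z|\ge h$. Hence $|\xi|\le X(\tau)$, where $X(\tau)=\int_0^h(\alpha+\beta-2\alpha\beta)\,dz$ is the value at the wall.

(ii) $H$ is even in $y$ and nonnegative. Since $|\Psi|\le h+|y|$, we have $H\le h|y|+y^2/2$.

(iii) With $c(\tau)=\alpha(0,\tau)\beta(0,\tau)$,

$$
H_\tau+\alpha\beta\le c(\tau),\qquad\text{with equality for }|z|\le h .\tag{12}
$$

To prove (iii), differentiate the definition of $H$ at fixed $z$ and integrate by parts:

$$
H_\tau=\int_0^z(\alpha\Psi_\tau+\alpha_\tau\Psi)\,dz'-\Psi\Phi_\tau=\int_0^z(\alpha\Psi_\tau-\beta\Phi_\tau)\,dz' .
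$$

Inside the slit, $\Phi_\tau=\alpha_z$ and $\Psi_\tau=-\beta_z$. The last integrand is then $-(\alpha\beta)_z$, which gives equality in Eq. (12). For $z>h$ we have $\alpha\beta=1$, and the integrand is $\Psi_\tau-\Phi_\tau\le0$. Negative $z$ follow by symmetry.

We now return to the given potential and evaluate all these functions at $y=\phi(\mathbf r,\tau)$. For $\tau$ in a compact subinterval of $(0,t)$, the functions $H_{yy}$ and $\xi_y$ are continuous and bounded, and $H_\tau$ is continuous and grows at most linearly in $y$. Moreover, $\phi$ is continuously differentiable in $L^2(\rho)$. The chain rule therefore applies, and $v=H_y(\phi,\tau)$ is admissible in Eq. (5):

$$
\frac{d}{d\tau}\langle H\rangle=\Big\langle H_\tau+\frac\beta\alpha\big(\partial_x\phi-|\nabla\phi|^2\big)\Big\rangle .
$$

Adding $\langle\partial_x\phi\rangle$ and completing the square with the help of Eq. (11), we obtain the identity

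$$
\langle\partial_x\phi\rangle+\frac{d}{d\tau}\langle H\rangle=\langle\xi_y\,\partial_x\phi\rangle+\langle H_\tau+\alpha\beta\rangle-\Big\langle\frac\beta\alpha\,|\nabla\phi-\alpha\mathbf e|^2\Big\rangle .\tag{13}
$$

The first term on the right is at most $\sigma_{\mathbf e}X(\tau)$, by Eq. (9) and (i). The second is at most $c(\tau)$, by (iii). The third is not positive.

Next we integrate over $0<\tau<t$. By (ii), $\langle H\rangle\to0$ as $\tau\to0$, because $\phi\to0$ in $L^2(\rho)$. At the upper end, $\langle H\rangle\ge0$. Thus

$$
K_{\mathbf e}(t)\le\int_0^t\big[\sigma_{\mathbf e}X(\tau)+c(\tau)\big]\,d\tau .\tag{14}
$$

For the slit itself, where $\phi=\Phi$ and $\sigma_{\mathbf e}=2/L$, every step is an equality. The square in Eq. (13) vanishes, the first term is $X/h$, and the second is $c$. Also $H\to0$ inside the slit as $\tau\to t$, because $\Psi\to0$ there. Denoting the value of $K_{\mathbf e}$ for the slit by $K_L$, we conclude that, for every $L>0$,

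$$
K_{\mathbf e}(t)\le K_L(t)+\Big(\sigma_{\mathbf e}-\frac2L\Big)\int_0^tX\,d\tau .\tag{15}
$$

The choice $L=2/\sigma_{\mathbf e}$ removes the last term.

A simpler form follows from the union bound over the two walls,

$$
\alpha\le\operatorname{erfc}\frac{h-z}{2\sqrt\tau}+\operatorname{erfc}\frac{h+z}{2\sqrt\tau}.
$$

The mean of $\alpha$ over the slit is thus at most $(4/L)\sqrt{\tau/\pi}$. By Eq. (6), $K_L\le(2/L)\,4t^{3/2}/(3\sqrt\pi)$. We have proved the following.

**Theorem 1.** *For every potential satisfying the two assumptions above, every direction $\mathbf e$ and every $t>0$,*

$$
D_{\mathbf e}(t)\ \ge\ D_{\rm slit}(t;\,2/\sigma_{\mathbf e})\ \ge\ D_0\Big(1-\frac43\,\sigma_{\mathbf e}\sqrt{\frac{D_0t}{\pi}}\Big).\tag{16}
$$

*The first inequality is an equality at all times for a slit perpendicular to $\mathbf e$.*

Here $D_{\rm slit}$ is the classical diffusivity across a slit [1],

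$$
D_{\rm slit}(t;L)=\frac{L^2}{12t}\Big[1-\frac{96}{\pi^4}\sum_{n\ \rm odd}\frac{e^{-n^2\pi^2D_0t/L^2}}{n^4}\Big].\tag{17}
$$

**Orientational average.** In three dimensions the average of $\sigma_{\mathbf e}$ over directions is $\sigma/2$. Averaging Eq. (15) at the fixed width $L=4/\sigma$ gives

$$
D(t)\ge D_{\rm slit}(t;4/\sigma)\ge D_0\Big(1-\frac23\,\sigma\sqrt{\frac{D_0t}{\pi}}\Big).\tag{18}
$$

The constant $2/3$ can be lowered by treating all directions together. Summing Eq. (8) over an orthonormal basis $\mathbf e_i$ gives a supremum over vector fields,

$$
\sum_i\delta_{\mathbf e_i}(s)=\sup_{\mathbf v}\big\langle2\nabla\cdot\mathbf v-|\nabla\mathbf v|^2-s|\mathbf v|^2\big\rangle ,
$$

where $|\cdot|$ is the Frobenius norm for matrices. Put $r_0=\sqrt{d+3}/(2\sqrt s)$ and define the $C^1$ field

$$
\boldsymbol\eta(\mathbf y)=
\begin{cases}
\big(1-|\mathbf y|/2r_0\big)\,\mathbf y, & |\mathbf y|\le r_0,\\
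r_0\,\mathbf y/(2|\mathbf y|), & |\mathbf y|\ge r_0 .
\end{cases}
$$

It satisfies $|\boldsymbol\eta|\le r_0/2$.

The symmetric matrix $Q=I-\partial\boldsymbol\eta/\partial\mathbf y$ has one radial eigenvalue and $d-1$ equal tangential ones. With $u=|\mathbf y|/r_0$, they are $u$ and $u/2$ for $u\le1$. For $u\ge1$ they are $1\le u$ and $0<1-1/(2u)\le u/2$. In both cases

$$
|Q|^2\le\frac{d+3}{4}\,u^2=s|\mathbf y|^2 .
$$

At $\mathbf y=\mathbf v(\mathbf r)$ it follows that

$$
2\nabla\cdot\mathbf v-2\nabla\cdot[\boldsymbol\eta(\mathbf v)]=2\operatorname{tr}(Q\,\nabla\mathbf v)\le|\nabla\mathbf v|^2+s|\mathbf v|^2 .
$$

Integration by parts gives $2\langle\nabla\cdot[\boldsymbol\eta(\mathbf v)]\rangle\le r_0\sigma$. Therefore

$$
\sum_i\delta_{\mathbf e_i}(s)\le\frac{\sqrt{d+3}}{2}\,\frac{\sigma}{\sqrt s}\qquad\text{for all }s>0 .\tag{19}
$$

To return to the time domain we use

$$
F(u)\le\frac{23}{20}\,\frac{u}{u+2}\qquad(u>0).\tag{20}
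$$

This is equivalent to the nonnegativity of $(3u^2-20u+40)e^u-20(u+2)$. That function and its first derivative vanish at $u=0$, and its second derivative $(3u^2-8u+6)e^u$ is positive. By Eqs. (7), (8) and (20), $1-D_{\mathbf e}(t)\le\frac{23}{20}\delta_{\mathbf e}(2/t)$. Combining this with Eq. (19) proves the second result.

**Theorem 2.** *For every potential satisfying the same assumptions and every $t>0$,*

$$
1-\frac{D(t)}{D_0}\le\frac{23}{40\,d}\sqrt{\frac{d+3}{2}}\;\sigma\sqrt{D_0t}.\tag{21}
$$

*For $d=3$ the constant is $23\sqrt3/120<0.332$.*

**Short-time limit.** Let the pore space $\Omega$ be any bounded set of finite perimeter $S$ and volume $V>0$. We denote its indicator function by $\chi$ and its measure-theoretic outer normal by $\mathbf n$. Consider a sequence of times $t\to0$ together with Boltzmann factors $w$, which may change along the sequence. We say that the walls are *thin* if there are functions $0\le\tilde w\le w$ such that

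$$
\int\big(|w-\chi|+|\tilde w-\chi|\big)\,d\mathbf r=o\big(\sqrt{D_0t}\big),\qquad\int|\nabla\tilde w|\to S .\tag{22}
$$

Hard walls satisfy this with $w=\tilde w=\chi$. The function $\tilde w$ allows wells and barriers next to the wall, while excluding additional reflecting sheets inside the pore.

Fix $p>0$ and put $s=p/t$, $\ell=s^{-1/2}$. We show that

$$
\frac{Z\,\delta_{\mathbf e}(s)}{\ell}\to I_{\mathbf e}\equiv\int_{\partial\Omega}(\mathbf e\cdot\mathbf n)^2\,dS .\tag{23}
$$

*Upper estimate.* Since $j[v]\le1$, we have $\int wj\le\int\tilde wj+o(\ell)$ uniformly in $v$. Choose a smooth, compactly supported field $\mathbf m$ with $|\mathbf m|\le1$, and let $M=\sup|\nabla\cdot\mathbf m|$. Define $\kappa>0$ by $\kappa^2+\kappa M=s$, so that $\kappa\ell\to1$. Let $\bar v$ be $v$ truncated to $[-1/\kappa,1/\kappa]$, and put $\boldsymbol\Xi=2\bar v\,\mathbf e-\kappa\bar v^2\mathbf m$.

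Then $j[v]\le\nabla\cdot\boldsymbol\Xi$ almost everywhere. Where $|v|<1/\kappa$,

$$
\nabla\cdot\boldsymbol\Xi=2\partial_xv-2\kappa v\,\mathbf m\cdot\nabla v-\kappa v^2\nabla\cdot\mathbf m\ge2\partial_xv-|\nabla v|^2-(\kappa^2+\kappa M)v^2=j[v].
$$

Elsewhere, $\nabla\cdot\boldsymbol\Xi\ge-M/\kappa=1-s/\kappa^2\ge j[v]$.

Write $\nabla\tilde w=-\boldsymbol\nu|\nabla\tilde w|$ with $|\boldsymbol\nu|=1$. For $y=\kappa\bar v\in[-1,1]$,

$$
\kappa\,\boldsymbol\Xi\cdot\boldsymbol\nu=2y\,\mathbf e\cdot\boldsymbol\nu-y^2\,\mathbf m\cdot\boldsymbol\nu\le(\mathbf e\cdot\mathbf m)^2+3|\boldsymbol\nu-\mathbf m| .
$$

Integration by parts now gives

$$
Z\delta_{\mathbf e}(s)\le\frac1\kappa\int\big[(\mathbf e\cdot\mathbf m)^2+3|\boldsymbol\nu-\mathbf m|\big]\,|\nabla\tilde w|+o(\ell).\tag{24}
$$

We use Reshetnyak's continuity theorem [15, Theorem 2.39]. If vector measures converge weakly and their total variations converge, then so do the integrals of any bounded continuous function of position and direction against their variations. By Eq. (22), the integral in Eq. (24) thus tends to $\int[(\mathbf e\cdot\mathbf m)^2+3|\mathbf n-\mathbf m|]\,dS$. Letting $\mathbf m\to\mathbf n$ in $L^1(dS)$ gives $\limsup Z\delta_{\mathbf e}/\ell\le I_{\mathbf e}$.

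*Lower estimate.* Put $q=2[1-(1-\ell^2\Delta)^{-1}\chi]$, where $\Delta$ is the Laplacian of the whole space. The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable. Hence $q$ is $C^1$, and $q$ and $\ell\nabla q$ are bounded uniformly in $\ell$. Almost everywhere in $\Omega$, $\ell^2\Delta q=q$.

For a half-space, $q=e^{-z/\ell}$ at depth $z$. By De Giorgi's theorem [15, Theorem 3.59], magnifications of $\Omega$ about $dS$-almost every boundary point converge locally in $L^1$ to the half-space with normal $\mathbf n$. At such points $q\to1$ and $\ell\,\partial_nq\to1$.

Take the trial function $v=\ell gq$, with $g$ smooth and compactly supported. Then $j[v]$ is uniformly bounded, so $\int wj=\int_\Omega j+o(\ell)$. The Gauss–Green formula gives

$$
\frac1\ell\int_\Omega j[v]=\int_{\partial\Omega}\big(2gq\,\mathbf e\cdot\mathbf n-g^2q\,\ell\,\partial_nq\big)\,dS-\ell\int_\Omega q^2|\nabla g|^2 .
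$$

By dominated convergence, this tends to $\int(2g\,\mathbf e\cdot\mathbf n-g^2)\,dS$. Letting $g\to\mathbf e\cdot\mathbf n$ in $L^2(dS)$ completes the proof of Eq. (23).

*Inversion.* The functions $N(\theta)=t^{-1/2}\langle\partial_x\phi(\cdot,\theta t)\rangle$ are nonnegative by Eq. (7). Since $Z\to V$, Eq. (23) says that their Laplace transforms tend to $(I_{\mathbf e}/V)\,p^{-3/2}$ for every $p>0$. This is the transform of $2(I_{\mathbf e}/V)\sqrt{\theta/\pi}$.

For positive measures, pointwise convergence of Laplace transforms implies convergence of the distribution functions at continuity points of the limit [16, Sec. XIII.1]. Hence $\int_0^1N\,d\theta\to4I_{\mathbf e}/(3\sqrt\pi\,V)$. By Eq. (6), this integral is $[1-D_{\mathbf e}(t)]/\sqrt t$.

**Theorem 3.** *For every bounded pore space of finite perimeter with thin walls in the sense of Eq. (22),*

$$
\frac{D_{\mathbf e}(t)}{D_0}=1-\frac{4}{3V}\sqrt{\frac{D_0t}{\pi}}\int_{\partial\Omega}(\mathbf e\cdot\mathbf n)^2\,dS+o\big(\sqrt{D_0t}\big).\tag{25}
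$$

*Averaging over $\mathbf e$ gives the coefficient $4/(3d)$ of Eq. (2).*

## III. Analysis of model systems

Theorem 1 cannot be improved for any $t$ or $\sigma_{\mathbf e}$, since the slit attains it. To assess Theorem 2, we consider a spherical pore of radius $R$ in three dimensions, for which $\sigma=3/R$.

In the Laplace domain, the maximizer in Eq. (8) solves $\Delta v=sv$ with $\partial_nv=\mathbf e\cdot\mathbf n$. With $u=R\sqrt s$, its solution in modified spherical Bessel functions gives

$$
\frac{\sqrt s}{\sigma}\sum_i\delta_{\mathbf e_i}(s)=\frac{i_1(u)}{i_1'(u)}=\Big[\frac{1}{\coth u-1/u}-\frac2u\Big]^{-1}.\tag{26}
$$

At $u=3$ this exceeds $1.216$, whereas Eq. (19) gives $\sqrt6/2<1.225$. The constant in Eq. (19) is thus within 1% of the optimum.

In the time domain, the known series for the sphere is [1]

$$
D(t)=\frac{R^2}{t}\Big[\frac15-\sum_n\frac{2\,e^{-\zeta_n^2D_0t/R^2}}{\zeta_n^2(\zeta_n^2-2)}\Big],\tag{27}
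$$

where $\zeta_1=2.0816,\dots$ are the positive zeros of $j_1'$. All terms of the sum are positive. Keeping only the first at $D_0t=0.3R^2$ gives $D/D_0<0.487$, so that $1-D/D_0>0.3122\,\sigma\sqrt{D_0t}$.

Let $C_*$ be the smallest constant for which $1-D(t)/D_0\le C_*\,\sigma\sqrt{D_0t/\pi}$ holds for all three-dimensional confinements and all times. The sphere and Theorem 2 together give

$$
0.553<C_*<0.589 .\tag{28}
$$

As a second model, consider a bounded pore with a $C^2$ boundary and $w=\omega(z/a_0)$, where $z$ is the signed distance to the wall, positive in the pore. Suppose that $\omega(\zeta)$ has bounded variation and vanishes for sufficiently negative $\zeta$. Suppose also that $|\omega-1|=O(\zeta^{-\gamma})$ at large $\zeta$ for some $\gamma>1$. This includes the 12–6 and 9–3 Lennard-Jones walls.

Take $\tilde w=1-(a_0\zeta_0/z)^\gamma$ for $z>a_0\zeta_0$ and $\tilde w=0$ otherwise. For a large enough constant $\zeta_0$, $\tilde w\le w$. Integrating over the level surfaces of $z$ shows that the first integral in Eq. (22) is $O(a_0)$ and that the second tends to $S$. Theorem 3 therefore applies whenever $t\to0$ with $a_0/\sqrt{D_0t}\to0$. This is the regime studied in Ref. [8], and the coefficient is $4/9$ for every such wall profile.

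The same integration shows that $\sigma\to S/V$ for a purely repulsive thin wall. For a wall with a single well of depth $\epsilon$, $\sigma\to(2e^{\epsilon/k_BT}-1)S/V$.

## IV. Discussion

Equation (28) can be compared directly with the two constants discussed in Ref. [8]. The value $8/9$, proposed there as a bound at short times, can be replaced by $0.589$ at all times and in all geometries, with $\sigma$ in the role of $S/V$. The value $4/9$ is the exact short-time coefficient, but the sphere shows that it is not a bound in three dimensions. In one dimension, Theorem 1 shows that the leading terms of Eq. (2) do form a bound.

For smooth potentials there is an elementary bound of a different kind. The function $F$ is concave, so Jensen's inequality in Eq. (7) gives

$$
1-\frac{D_{\mathbf e}(t)}{D_0}\le F\Big(\frac{D_0t\,\langle(\mathbf e\cdot\mathbf f)^2\rangle}{(k_BT)^2}\Big).
$$

This is the better estimate at the very shortest times. It becomes empty for steep walls, because the mean square force diverges as $1/a_0$. The mean absolute force stays finite, which is why Theorems 1 and 2 hold uniformly from soft traps to hard walls.

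The bounds have two consequences for experiments on pores with hard walls. First, a single measurement at any diffusion time guarantees that

$$
\frac SV\ge\frac{3\,[1-D(t)/D_0]}{\sqrt{D_0t}},\tag{29}
$$

with no need to verify that the short-time regime has been reached. Second, $D_{\rm slit}$ increases with $L$. The width obtained by fitting Eq. (17) to a measured $D_{\mathbf e}(t)$ is therefore never smaller than the true mean chord length along $\mathbf e$.

For smooth hard walls, Eq. (25) is the anisotropic formula of Refs. [1,5]. What Theorem 3 adds is a proof for soft walls and for walls with no smoothness. An analogous finite-perimeter limit is known for heat leaving a set under the free heat flow [17], where there is no reflecting boundary.

The analysis assumes a constant $D_0$, narrow gradient pulses and no surface relaxation. A partition of zero thickness is invisible to $\rho$, and must be represented by a thin layer with both faces counted. We have not determined $C_*$ exactly. The closeness of Eqs. (19) and (26) suggests that the sphere is the extremal pore for the orientational average, but this remains unproved.

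## V. Conclusions

Among all confining potentials with a given mean absolute force along a direction, the slit pore has the smallest mean square displacement in that direction at every time. For porous solids, this gives an optimal lower bound on the time-dependent diffusivity in terms of the mean chord length. For the orientational average, a bound in terms of $S/V$ holds at all times, with a constant determined to within 7%. At short times, the Smoluchowski equation with a thin wall potential gives exactly the coefficient of Mitra et al. on any bounded pore space of finite surface area.
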